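\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\sech}{\mathop{\rm sech}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{All bright quadratic solitons are nonlocal solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The equivalence of quadratic solitons and solitons of a nonlocal Kerr medium
rests on the assumption that the profiles are real. We remove this assumption
for planar bright solitons. For every phase-mismatch and any number of humps,
each localized stationary solution of the $\chi^{(2)}$ system is proved to be
real up to a constant phase. Thus phase-twisted bound states do not exist, and
the two models have exactly the same complex soliton profiles. Reality holds
for all bounded stationary waves with zero Hamiltonian and zero power flow.
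An exact solution shows that it can fail in an inhomogeneous medium.
\end{abstract}

\maketitle

In a quadratic (or $\chi^{(2)}$) medium a fundamental wave (FW) and its second
harmonic (SH) can trap each other and propagate as a soliton
\cite{KarSuk74,Review}. Nikolov, Neshev, Bang, and Kr\'olikowski
\cite{Nikolov}, following an approximate treatment by Shadrivov and Zharov
\cite{ShaZha02}, showed that the profile of such a soliton obeys the equation
of a Kerr medium with an exponential nonlocal response. They used this to
explain the formation of bound states. The analogy was later extended to
oscillatory response functions \cite{Esbensen}.

The two models are nevertheless different. The Kerr medium responds to the
intensity of the FW, whereas the $\chi^{(2)}$ medium responds to its square and
so senses its phase. This was pointed out in Ref.~\cite{Nikolov}, where the
profiles were taken to be real. The rigorous work on multi-hump solitons
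\cite{YewChaMcK99,Yew01} and on uniqueness \cite{Lopes,ChenWang} also concerns
real profiles. Ground states are known to be real up to a constant phase
\cite{Corcho}, but the proof uses their minimizing property and does not apply
to bound states. The closest statement known to us is that of Brazhnyi
{\it et al.} \cite{Brazhnyi}, who argue from the amplitude-phase equations that
localized modes of a periodically modulated parametric system are real. We do
not rely on it, and we show below by an example that the phase equations and
localization alone cannot imply reality.

Here we prove that every bright soliton of the homogeneous planar system is
real up to a constant phase, with no assumption on its symmetry, amplitude, or
number of humps. The method is the classical one of applying the maximum
principle to auxiliary functions \cite{Sperb}. What is new is the choice of
these functions and two exact identities that they satisfy.

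For type I phase-matching the envelopes $E_{1,2}(x,z)$ of the FW and SH satisfy
\begin{align}
 & i\partial_zE_1+d_1\partial_x^2E_1+\bar E_1E_2e^{-i\beta z}=0,\\
 & i\partial_zE_2+d_2\partial_x^2E_2+E_1^2e^{i\beta z}=0,
\end{align}
where $\beta$ is the mismatch, $d_{1,2}$ are the diffraction or dispersion
coefficients, and a bar denotes complex conjugation. We use the scaling of
Refs.~\cite{BurKiv95,Nikolov},
\[
 E_1=a\,u(\tau)e^{i\lambda z},\qquad
 E_2=\lambda\,v(\tau)e^{i(2\lambda+\beta)z},
\]
with $\tau=x|\lambda/d_1|^{1/2}$ and $a^2=\lambda^2|d_2/(2d_1)|$, but we let
$u$ and $v$ be {\em complex}. Then
\begin{equation}\label{general}
 \epsilon_1u''-u+\bar uv=0,\qquad
 \epsilon_2v''-\alpha v+u^2/2=0,
\end{equation}
where $\epsilon_{1,2}={\rm sign}(\lambda d_{1,2})$ and
$\alpha=(2+\beta/\lambda)|d_1/d_2|$. We call a solution {\em real up to a
phase} if a constant rotation $(u,v)\to(e^{i\varphi}u,e^{2i\varphi}v)$ makes it
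real. The families of bright solitons belong to $\epsilon_1=\epsilon_2=1$ and
$\alpha>0$, so that
\begin{equation}\label{sys}
 u''=u-\bar uv,\qquad v''=\alpha v-u^2/2 .
\end{equation}
The other signs are treated at the end. A bright soliton is a nonzero solution
of Eqs.~(\ref{sys}) with $u,v\to0$ as $\tau\to\pm\infty$.

A bounded SH is given by the convolution $v=\gamma R*u^2$, where
$\gamma=1/(2\alpha)$ and $R(\tau)=(\sqrt\alpha/2)e^{-\sqrt\alpha|\tau|}$. The
FW therefore solves
\begin{equation}\label{chi2}
 u''-u+\gamma\,\bar u\,(R*u^2)=0,
\end{equation}
while the nonlocal Kerr equation is
\begin{equation}\label{kerr}
 u''-u+\gamma\,u\,(R*|u|^2)=0 .
\end{equation}
The two agree when $u$ is a constant multiple of a real function. Every
decaying solution of Eq.~(\ref{kerr}) has this form, because its real and
imaginary parts solve the same real linear equation and have zero Wronskian.
The question is whether Eq.~(\ref{chi2}) has any further solitons.

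Let
\begin{gather*}
 r=|u|,\qquad s=|v|,\qquad T=\re(u^2\bar v),\\
 j=\im(\bar uu'),\qquad W=|u'|^2+|v'|^2 .
\end{gather*}
Equations (\ref{sys}) conserve the Hamiltonian $W-r^2-\alpha s^2+T$ and the
total transverse power flow $j+2\im(\bar vv')$. For a soliton the second
derivatives, and hence the first derivatives, tend to zero at infinity. Both
constants then vanish:
\begin{align}
 W&=r^2+\alpha s^2-T, \label{energy}\\
 \im(\bar vv')&=-j/2. \label{flow}
\end{align}
In contrast to the Kerr case, this does not force $j=0$. Power could flow one
way in the FW and return in the SH. Our main result is that it never does.

{\em Theorem. Let $\alpha>0$. Every bounded solution of Eqs.~(\ref{sys}) on the
whole line that satisfies Eqs.~(\ref{energy}) and (\ref{flow}) is real up to a
phase. Moreover,}
\begin{equation}\label{bounds}
 \begin{aligned}
 |u|&\ge\sqrt2\,|v| &&\text{\em if }\alpha\ge1,\\
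 |u|&\le\sqrt2\,|v| &&\text{\em if }\alpha\le1.
 \end{aligned}
\end{equation}
{\em In particular, Eqs.~(\ref{chi2}) and (\ref{kerr}) have exactly the same
complex solutions that vanish at infinity.}

The theorem also covers any bounded wave that decays at only one end, since
Eqs.~(\ref{energy}) and (\ref{flow}) hold for it too.

To see the difficulty, write $u=re^{i\theta}$, $v=se^{i\psi}$, and
$\chi=\psi-2\theta$ where both fields are nonzero. Then
\begin{equation}\label{pend}
 j'=-r^2s\sin\chi,\qquad
 \chi'=-j\Big(\frac1{2s^2}+\frac2{r^2}\Big).
\end{equation}
This is a pendulum, with $\chi=0$ as its unstable position. A sign argument
would exclude nontrivial motion if $\chi$ stayed between $-\pi$ and $\pi$.
However, a small complex deformation of a multi-hump soliton makes $\chi$ sweep
through a full turn near each node of the FW. We therefore control the phases
and the amplitudes together, using
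\begin{equation}
 \Psi=\frac{r^2s-T}{2},\qquad H=s^2-\frac{r^2}{2}.
\end{equation}
The function $\Psi=r^2s\sin^2(\chi/2)\ge0$ measures the lack of phase locking.
It is continuous everywhere and smooth where $s>0$. The function $H$ measures
the departure from the ratio $r=\sqrt2\,s$ of the explicit soliton at
$\alpha=1$ \cite{KarSuk74}. We also define
\[
 N=s^2+\frac{r^2}{2},\quad \Omega=r^2+4s^2,\quad \Pi=r^2s-\Psi\ge0,
\]
and the operator $\LL f=\Omega f''-3N'f'$. Since $\Omega^2\ge16r^2s^2$, for
$s>0$ we have
\begin{equation}\label{amgm}
 T=\Pi-\Psi,\qquad \frac{\Omega^2}{2s}\ge8r^2s=8(\Pi+\Psi).
\end{equation}

We first compute $\LL H$. The cubic terms cancel in $H''$, which leaves
\[
 H''=3|v'|^2-W+2\alpha s^2-r^2 .
\]
By Eq.~(\ref{flow}), $4s^2|v'|^2=[(s^2)']^2+j^2$, and by definition
$r^2|u'|^2=[(r^2/2)']^2+j^2$. Subtraction gives
$\Omega|v'|^2=r^2W+H'N'$. Hence $\LL H=-4HW+\Omega(2\alpha s^2-r^2)$, and
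Eq.~(\ref{energy}) yields the {\em first identity}
\begin{equation}\label{LH}
 \LL H=4H(H+T)+4(\alpha-1)s^2(r^2+s^2).
\end{equation}

We compute $\LL\Psi$ near a point where $\Psi>0$, in the frame that rotates
with the SH. Put
\[
 u=(p+iq)e^{i\psi/2},\qquad u'=(P+iQ)e^{i\psi/2},
\]
with $p,q,P,Q$ real. Then $\Psi=q^2s$, $j=pQ-qP$, and $\psi'=-j/(2s^2)$.
Equations (\ref{sys}) give
\begin{gather*}
 p'=P-\frac{jq}{4s^2},\qquad q'=Q+\frac{jp}{4s^2},\\
 Q'=(1+s)q+\frac{jP}{4s^2},\qquad j'=2spq,\\
 s''=\alpha s+\frac{j^2}{4s^3}-\frac{p^2-q^2}{2}.
\end{gather*}
Since $q$ and $s$ are nonzero, we can introduce
\begin{gather*}
 Y=\frac Qq,\qquad \sigma=\frac{s'}s,\qquad
 \nu=\frac{j}{qs},\qquad t=\frac ps,\\
 \rho=\frac{r^2}{s^2},\qquad D=\rho+4=\frac{\Omega}{s^2}.
\end{gather*}
In these variables $P=s(tY-\nu)$ and $q'/q=Y+t\nu/4$, and the equations above
imply
\begin{align*}
 Y'&=1+s-Y^2-\nu^2/4,\\
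 \sigma'&=\alpha-\sigma^2+(\rho-t^2)\nu^2/4-st^2+s\rho/2,\\
 (t\nu)'&=2st^2-D\nu^2/4-2\sigma t\nu .
\end{align*}
The logarithmic derivative of $\Psi$ is
\[
 F=\Psi'/\Psi=2Y+\sigma+t\nu/2 .
\]
Differentiating it and using $\sigma+t\nu/2=F-2Y$, we find
\begin{equation}\label{Psi2}
 \frac{\Psi''}{\Psi}=2+\alpha+\frac{sD}2-6\Big(Y^2+\frac{\nu^2}4\Big)
 +4FY+\frac{D\nu^2}{8}.
\end{equation}
We also have $rr'=s^2(\rho Y-t\nu)$ and
\[
 W/s^2=(tY-\nu)^2+(\rho-t^2)(Y^2+\nu^2/4)+\sigma^2 .
\]
Eliminating $\sigma$ in favor of $F$ gives
\begin{align}
 W/s^2&=D(Y^2+\nu^2/4)+F^2-F(4Y+t\nu), \label{W}\\
 H'/s^2&=2F-DY, \label{H1}\\
 N'/s^2&=2F+(D-8)Y-2t\nu. \label{N1}
\end{align}
Now use Eq.~(\ref{W}) to remove $Y^2+\nu^2/4$ from Eq.~(\ref{Psi2}). By
Eq.~(\ref{N1}) the terms containing $F$ add up to $3FN'/\Omega+FY$, so
\[
 \frac{\LL\Psi}{\Psi}=(2+\alpha)\Omega-6W+\frac{\Omega^2}{2s}
 +\Omega FY+\frac{\Omega D\nu^2}{8}.
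\]
Inserting Eqs.~(\ref{energy}) and (\ref{H1}) we obtain the
{\em second identity}
\begin{align}
 \frac{\LL\Psi}{\Psi}={}&2(4-\alpha)H+6T+\frac{\Omega^2}{2s}\nonumber\\
 &+F(2s^2F-H')+\frac{\Omega D\nu^2}{8}. \label{LPsi}
\end{align}

We can now prove the theorem. Given a solution as in its statement, let $X$ be
the closure of the orbit $(u,v,u',v')$ in $\mathbb C^4$. The derivatives are
bounded by Eq.~(\ref{energy}), so $X$ is compact. It is invariant under the
flow, and Eqs.~(\ref{energy}) and (\ref{flow}) hold on it. A continuous
function on $X$ attains its maximum at some point. Along the orbit through that
point the function, if smooth there, has zero first derivative and nonpositive
second derivative. We shall contradict this for three functions, and conclude
that $\Psi=0$ on $X$.

{\em We begin on the weakly nonlocal side, $\alpha\ge1$.} The first function is
\[
 K=H+c\Psi,\qquad c=\frac{2}{\alpha+2}.
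\]
Suppose that its maximum is positive. At that point $s>0$, because $s=0$ gives
$K\le0$. Thus $K$ is smooth there and $\Omega K''=\LL K$.

If $\Psi=0$ at the point, then $\Psi$ has a minimum, so $\Psi'=0$ and
$\Psi''\ge0$. Also $H>0$ and $T\ge0$. Equation (\ref{LH}) gives
$\LL K\ge4H^2>0$, a contradiction.

If $\Psi>0$, then $H'=-c\Psi F$, and the second line of Eq.~(\ref{LPsi}) is
nonnegative. We add the two identities and use Eq.~(\ref{amgm}) and the
relation $4+2c(\alpha-4)=4c(\alpha-1)$. The result is
\begin{align}
 \LL K\ge{}&\Pi(4H+14c\Psi)+4H^2+2c\Psi^2\nonumber\\
 &+4(\alpha-1)(s^4-cH\Psi). \label{LK}
\end{align}
The first term is nonnegative since $K>0$. If $H\le0$, the sum of the others is
clearly positive. If $H>0$, then $s^4\ge H^2$ and their sum is at least
\[
 4\alpha H^2-4c(\alpha-1)H\Psi+2c\Psi^2 .
\]
This form is positive definite because $(\alpha-1)^2<\alpha(\alpha+2)$. Again
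$K''>0$, a contradiction.

Thus $K\le0$ on $X$. With $h=-H$ this reads
\begin{equation}\label{step1}
 0\le c\Psi\le h,
\end{equation}
which contains the first bound in Eq.~(\ref{bounds}).

The second function is $\Phi=\Psi/\sqrt h$, with $\Phi=0$ where $h=0$. It is
continuous on $X$ by Eq.~(\ref{step1}). Suppose that its maximum is positive.
At that point $\Psi>0$, $\rho>2$, and $H'=-2hF$. The first-order parts of $\LL$
then cancel in
\[
 \Omega(\ln\Phi)''=\frac{\LL\Psi}{\Psi}+\frac{\LL H}{2h}+\Omega F^2 .
\]
Equation (\ref{LH}) gives $\LL H/(2h)\ge2h-2T$, and in Eq.~(\ref{LPsi}) we have
$F(2s^2F-H')=r^2F^2$. Therefore
\begin{equation}\label{step2}
 \Omega(\ln\Phi)''\ge(2\alpha-6)h+4T+8r^2s+S,
\end{equation}
where $S=(r^2+\Omega)F^2+\Omega D\nu^2/8$.

It remains to bound $S$ from below. Equation (\ref{H1}) gives $DY=\rho F$.
Since $t^2\le\rho$, we have $|t\nu F|\le\rho F^2/D+D\nu^2/4$. Equation
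(\ref{W}) then shows that
\[
 \frac W{s^2}\le\frac{\rho^2-2\rho+4}{D}F^2+\frac{D\nu^2}{2}
 \le\rho F^2+\frac{D\nu^2}2 .
\]
Let $m=4h/r^2=2-4/\rho$. Then $0<m<2$, and $m\le D/4$ because
$\rho^2-4\rho+16>0$. It follows that $S\ge mW$, and Eq.~(\ref{energy}) gives
$mW\ge4h-mT$. As $|T|\le r^2s$, Eq.~(\ref{step2}) becomes
\[
 \Omega(\ln\Phi)''\ge2(\alpha-1)h+(4-m)T+8r^2s\ge4r^2s>0 .
\]
This is impossible at a maximum. Hence $\Psi=0$ on $X$ when $\alpha\ge1$.

{\em We turn to the strongly nonlocal side, $0<\alpha\le1$,} where the bound
states are found. Put $U=r/\sqrt2$ and consider the third function,
\begin{equation}
 G=2\sqrt2\,\Psi+r\,[\max(U-s,0)]^2 .
\end{equation}
Suppose that its maximum is positive.

If $s\ge U$ at that point, then $G=2\sqrt2\,\Psi$ there, while
$G\ge2\sqrt2\,\Psi$ everywhere. So $\Psi$ itself has a positive maximum, with
$F=0$ and $H\ge0$. Equations (\ref{amgm}) and (\ref{LPsi}) give
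$\Omega\Psi''\ge\Psi(14\Pi+2\Psi)>0$, a contradiction.

If $s<U$, then near the point
\[
 G=r|w|^2,\qquad w=v-Ue^{2i\theta}.
\]
This expression is smooth even if $v$ vanishes. We now use the frame that
rotates with the FW, and write
\begin{gather*}
 ve^{-2i\theta}=V_1+iV_2,\qquad we^{-2i\theta}=\zeta=\zeta_1+i\zeta_2,\\
 n=|w|^2,\qquad \kappa=r'/r,\qquad \vartheta=\theta' .
\end{gather*}
The FW equation reads $r''/r=1-V_1+\vartheta^2$ and
$\vartheta'+2\kappa\vartheta=-V_2$. Consequently
\[
 e^{-2i\theta}(Ue^{2i\theta})''=U(1-V_1-3\vartheta^2-2iV_2).
\]
Subtracting this from the SH equation gives
\begin{equation}\label{w2}
 e^{-2i\theta}w''=\alpha\zeta+U(\zeta_1+2i\zeta_2)
 +U(3\vartheta^2-1+\alpha).
\end{equation}
Define $\delta=(U^2-s^2)/n>0$, so that $-2U\zeta_1=n(1+\delta)$. At the maximum
$n'/n=-\kappa$. With $n''=2|w'|^2+2\re(\bar ww'')$ and Eq.~(\ref{w2}) we find
\begin{align*}
 (\ln G)''={}&1-V_1+\vartheta^2-2\kappa^2+2|w'|^2/n+2\alpha\\
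 &+(1-\alpha-3\vartheta^2)(1+\delta)+2U(1+\zeta_2^2/n).
\end{align*}
We eliminate $\kappa^2$ by Eq.~(\ref{energy}), which here takes the form
\[
 2\kappa^2+2\vartheta^2+|v'|^2/U^2=2+\alpha s^2/U^2-2V_1 .
\]
This leaves
\begin{align}
 (\ln G)''={}&\alpha\Big(1-\frac{s^2}{U^2}\Big)+(1-\alpha)\delta
 +\frac{2U\zeta_2^2}{n}+(2U+V_1)\nonumber\\
 &+\Big[\frac{|v'|^2}{U^2}+\frac{2|w'|^2}{n}-3\delta\vartheta^2\Big].
 \label{G2}
\end{align}
The first line is positive, since $|V_1|\le s<U$ and $\alpha\le1$.

The bracket is controlled by the vanishing of the power flow. Equation
(\ref{flow}) says that $\im(\bar vv')=-U^2\vartheta$. Together with
$\im(e^{-2i\theta}v')=\im(e^{-2i\theta}w')+2U\vartheta$ this gives
\[
 3U^2\vartheta=-\im(\bar wv')-U\im(e^{-2i\theta}w').
\]
By the Cauchy--Schwarz inequality,
\[
 9U^2\vartheta^2\le\Big(\frac{\sqrt n\,|v'|}{U}+|w'|\Big)^2
 \le\frac32\Big(\frac{n|v'|^2}{U^2}+2|w'|^2\Big).
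\]
Since $\delta\le U^2/n$, the bracket in Eq.~(\ref{G2}) is at least
$3U^2\vartheta^2/n\ge0$. Thus $(\ln G)''>0$, a contradiction. Hence $G=0$ on
$X$. This gives $\Psi=0$ and the second bound in Eq.~(\ref{bounds}).

We have shown that $\Psi\equiv0$ for every $\alpha>0$. If $u\equiv0$, then the
bounded function $v$ is zero too. Otherwise there is an interval on which both
fields are nonzero, because $v$ cannot vanish identically where $u\ne0$. On
this interval $\chi\equiv0$ modulo $2\pi$. Equation (\ref{pend}) gives $j=0$,
so $\theta$ and $\psi$ are constant. After a constant rotation the four values
$u,v,u',v'$ are real at one point, and uniqueness for the initial value problem
makes the solution real everywhere. Finally, if $u$ solves Eq.~(\ref{chi2}) and
vanishes at infinity, so does $v=\gamma R*u^2$, and the result applies to this
pair. The proof of the theorem is complete.

Physically, the theorem says that {\em neighboring humps of a stationary bound
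state cannot have an intermediate relative phase}, and that neither harmonic
carries a transverse power flow. The SH is positive after the rotation, since
it equals $\gamma R*u^2$.

The theorem also turns results on real profiles into results on all profiles.
For example, Eqs.~(\ref{sys}) have exactly one solution with $u,v>0$ in
$H^1(\mathbb R)$, up to translation, for each $\alpha>0$ (Ref.~\cite{Lopes};
see also Theorem 1.1 of Ref.~\cite{ChenWang}). Every soliton belongs to $H^1$,
because the origin is a hyperbolic equilibrium. For $\alpha\ge1$ the bound
(\ref{bounds}) forbids nodes, so this solution is the only soliton among all
complex profiles, up to translation and phase. This agrees with the range
$0<\alpha<1$ in which real bound states were found numerically
\cite{YewChaMcK99}.

Both conservation laws play an essential part. The plane waves $u=re^{ik\tau}$,
$v=se^{2ik\tau}$ solve Eqs.~(\ref{sys}) when $s=1+k^2$ and
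$r^2=2(\alpha+4k^2)s$. Their Hamiltonian is $2k^2r^2+(4k^2-\alpha)s^2$, which
vanishes for some $0<k^2<\alpha/4$. Such a wave is neither real nor a solution
of Eq.~(\ref{kerr}), so condition (\ref{flow}) cannot be dropped.

Conversely, real linear potentials preserve the power flow and the phase
equations (\ref{pend}), but destroy the conservation law (\ref{energy}).
Consider
\begin{equation}\label{wells}
 \begin{aligned}
 u''&=\big(1-\tfrac{45}{16}\sech\nolimits^2\tau\big)u-\bar uv,\\
 v''&=\big(1-\tfrac{15}{4}\sech\nolimits^2\tau\big)v-u^2/2 .
 \end{aligned}
\end{equation}
Let $g=\arctan(\sinh\tau)$, for which $g'=\cos g=\sech\tau$ and
$\sin g=\tanh\tau$. Substitution shows that
\begin{equation}
 u=\tfrac32\,e^{-ig/4}\sech\tau,\qquad
 v=-\tfrac34\,e^{ig/2}\sech\tau
\end{equation}
solves Eqs.~(\ref{wells}). This soliton has zero total power flow, but
$j=-\frac9{16}\sech^3\tau\ne0$. Thus {\em a waveguide can support a
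phase-twisted quadratic soliton, whereas the homogeneous medium cannot}.

For completeness we consider exponentially localized solutions of
Eqs.~(\ref{general}) with the remaining signs. If $\epsilon_1=-1$, then
$u(\tau)=\int_\tau^\infty\sin(\xi-\tau)\bar uv\,d\xi$. Taking the supremum on a
half-line where $\int|v|<1$ gives $u=0$ there, and hence $u\equiv v\equiv0$. If
$\epsilon_1=1$, $\epsilon_2=-1$, and $\alpha<0$, integration by parts gives
\[
 \int(|u'|^2+|u|^2)=\int T=-2\int(|v'|^2+|\alpha||v|^2),
\]
so the solution is again zero. If $\epsilon_1=1$ and $\epsilon_2\alpha\le0$,
the only decaying linear modes are $u=Ce^{-\tau}$, $v=0$. The exponentially
decaying solutions form the stable manifold, which is locally a graph over
$C\in\mathbb C$ and is invariant under rotation and conjugation. A rotation
makes $C$ real, and the solution then equals its own conjugate. Hence
{\em every exponentially localized solution of Eqs.~(\ref{general}) is real up
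to a phase, for all signs and all $\alpha$}.

In conclusion, we have proved that the equivalence found in
Ref.~\cite{Nikolov} accounts for all planar bright quadratic solitons. Although
the $\chi^{(2)}$ response depends on the phase of the FW, the two conservation
laws lock the phases of every localized stationary state, at any degree of
nonlocality. The result concerns profiles and does not transfer stability
properties between the two models. It does not address dark solitons or higher
dimensions, where Eq.~(\ref{energy}) is not available in the form used here.

\end{document}
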